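# Switching is pivoting: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schillewaert and Van de Voorde proved that, apart from listed exceptions, pivoting is the only way to turn a quadric or Hermitian variety into a quasi-polar space by changing it inside one hyperplane. We give a short proof based on three counting identities, applied to the difference of the two characteristic functions. The proof also removes a cardinality hypothesis. Finally, we prove a corrected form of their converse theorem and show that a correction is needed.

## 1. The theorem and earlier work

Put $\theta_j=(q^{j+1}-1)/(q-1)$. A *polar space* means a non-singular quadric or Hermitian variety in $\mathrm{PG}(m,q)$. The sizes of its hyperplane sections lie in the following set $I_m$.

| Type | $I_m$ |
|---|---|
| hyperbolic ($\varepsilon=1$) or elliptic ($\varepsilon=-1$), $m$ odd | $\theta_{m-2}+\{0,\ \varepsilon q^{(m-1)/2}\}$ |
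| parabolic, $m$ even | $\theta_{m-2}+\{0,\ \pm q^{(m-2)/2}\}$ |
| Hermitian, $q=r^2$ | $\frac{(r^m-(-1)^m)(r^{m-1}+(-1)^m)}{q-1}+\{0,\ (-r)^{m-1}\}$ |

A *quasi-polar space* of a given type is any point set whose hyperplane sections have sizes in $I_m$. We write $PB$ for the cone with vertex $P$ and base $B$. The tangent hyperplane at a point $P$ of a polar space meets it in such a cone. *Pivoting* replaces this cone by $PB'$, where $B'$ is a quasi-polar space of the same type and size as $B$.

**Theorem.** *Let $\mathcal P$ be a polar space in $\mathrm{PG}(m,q)$, $m\ge3$. Let $\pi$ be a hyperplane, and let $S$ be a quasi-polar space with $S\setminus\pi=\mathcal P\setminus\pi$.*

**(a)** *Suppose that $S$ has the type of $\mathcal P$, that $\pi$ is tangent, and that $\mathcal P$ is not parabolic with $q$ even. Then $S$ is obtained from $\mathcal P$ by pivoting in $\pi$.*

**(b)** *Suppose that $S$ has the type of $\mathcal P$, that $\pi$ is not tangent, and that $q\ge3$ (with $q\geq 4$ if $\mathcal P$ is parabolic). Then $S=\mathcal P$.*

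**(c)** *If $q\ge3$ or $|S|=|\mathcal P|$, then $S$ has the type of $\mathcal P$. This holds even if $\mathcal P$ is only a quasi-polar space.*

Pivoting was introduced for quadrics by De Clerck, Hamilton, O'Keefe and Penttila [3], and for Hermitian varieties by De Winter and Schillewaert [4]. See [1] for a recent survey.

The Theorem is the main result of Schillewaert and Van de Voorde [6]. Parts (a), (b) and (c) correspond to their Proposition 4.4, Lemma 3.5 and Lemma 3.1. I know of no other proof. The excluded cases are also excluded in [6], and they are real exceptions [6, Remark 3.6, Corollary 4.6, Appendix B].

**What is new.**

- In [6], the cone in (a) comes from the "crucial technical result", Lemma 4.2, which is proved by induction on the dimension followed by an analysis of planes. Here the cone is read off from one identity. One further count identifies its base, for all types at once.
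- Part (a) no longer assumes $|S|=|\mathcal P|$. This matters for the parabolic type, where [6, Section 6] leaves open whether the intersection numbers determine the size.
- Part (b) becomes a sign argument, and (c) follows from two inequalities and a check in $\mathrm{PG}(3,4)$. We never need to determine the size of a quasi-Hermitian variety.
- Section 6, which is not needed for the Theorem, corrects and proves the converse [6, Theorem 4.7].

Two ideas are retained from [6]: the observation following (5), and the quadratic equation in Lemma 1. Both are proved here, and no result of [6] is used. Identity (3) is the classical inversion of the finite Radon transform; see [2].

## 2. Preliminaries

Put $\rho=1$ for quadrics and $\rho=r$ for Hermitian varieties. The table gives, for every type,

$$I_m=1+\rho q^{m-2}+qI_{m-2}\qquad(m\ge3).\tag{1}$$

We use the following textbook facts [5, Chapters 1 and 2]. A *pencil* is the set of $q+1$ hyperplanes through a subspace of codimension two.

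**(F1)** The tangent hyperplane at $P$ meets $\mathcal P$ in a cone with vertex $P$ over a polar space of the same type in $\mathrm{PG}(m-2,q)$. Every line through $P$ outside this hyperplane contains exactly $\rho$ further points of $\mathcal P$.

**(F2)** If $\mathcal P$ is parabolic and $q$ is even, the tangent hyperplanes are those through one point, the nucleus. Otherwise a polarity $\perp$ maps the points of $\mathcal P$ to their tangent hyperplanes. A line not contained in $\mathcal P$ meets it in at most $2$ points for a quadric, and in $1$ or $r+1$ points for a Hermitian variety. Hence the same counts hold for the tangent members of any pencil that has a non-tangent member.

**(F3)** A hyperbolic or elliptic quadric has $\theta_{m-1}+\varepsilon q^{(m-1)/2}$ points, and a parabolic quadric has $\theta_{m-1}$. The non-tangent hyperplane sections of a parabolic quadric are hyperbolic or elliptic quadrics. For the other types, the first number listed in $I_m$ belongs to the non-tangent hyperplanes and the second to the tangent ones.

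Let $f$ be a real function on the points of $\Pi=\mathrm{PG}(k,q)$, $k\geq1$, and write $f(X)=\sum_{x\in X}f(x)$. A point lies on $\theta_{k-1}$ hyperplanes, and two points lie on $\theta_{k-2}=\theta_{k-1}-q^{k-1}$. Summing over the hyperplanes $\mu$ of $\Pi$ therefore gives

$$\sum_\mu f(\mu)=\theta_{k-1}f(\Pi),\tag{2}$$

$$\sum_{\mu\not\ni x}f(\mu)=q^{k-1}\bigl(f(\Pi)-f(x)\bigr)\quad\text{for each point }x,\tag{3}$$

$$\sum_\mu f(\mu)^2=\theta_{k-2}f(\Pi)^2+q^{k-1}\sum_x f(x)^2.\tag{4}$$

Throughout the proof,

$$d=1_S-1_{\mathcal P},$$

a function supported on $\pi$. For a hyperplane $\mu$ of $\pi$, we say that the $q$ hyperplanes $H\ne\pi$ of $\mathrm{PG}(m,q)$ through $\mu$ lie *above* $\mu$. Each of them satisfies

$$|H\cap S|=|H\cap\mathcal P|+d(\mu).\tag{5}$$

Call $\mu$ *rigid* if both $\min I_m$ and $\max I_m$ occur as $|H\cap\mathcal P|$ with $H$ above $\mu$. If $S$ has the type of $\mathcal P$, then **$d(\mu)=0$ for every rigid $\mu$**, because the minimum cannot decrease and the maximum cannot increase.

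Finally, the members of the pencil through $\mu$ partition the points outside $\mu$. For parabolic $\mathcal P$, which has $\theta_{m-1}$ points, this gives

$$\sum_{H\supset\mu}\bigl(|H\cap\mathcal P|-\theta_{m-2}\bigr)=q\bigl(|\mu\cap\mathcal P|-\theta_{m-3}\bigr).\tag{6}$$

In particular, if $|\mu\cap\mathcal P|=\theta_{m-3}$, then the pencil has equally many hyperbolic and elliptic members.

## 3. Tangent hyperplanes: proof of (a)

Let $\pi=P^\perp$ and $\mathcal P\cap\pi=PB$, where $B$ lies in a hyperplane $\mu_0\not\ni P$ of $\pi$.

*Every $\mu\not\ni P$ is rigid.* The line $\mu^\perp$ passes through $P$ and is not contained in $\pi$. By (F1), exactly $\rho$ of the $q$ hyperplanes above $\mu$ are tangent, and $0<\rho<q$. This settles the non-parabolic types. In the parabolic case $|\mu\cap\mathcal P|=\theta_{m-3}$, so by (6) both hyperbolic and elliptic hyperplanes occur above $\mu$.

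*The cone.* Thus $d(\mu)=0$ whenever $P\notin\mu$. For $x\in\pi\setminus\{P\}$, identity (3) in $\pi$ becomes

$$q^{m-2}\bigl(d(\pi)-d(x)\bigr)=\sum_{\mu\ni P,\ \mu\not\ni x}d(\mu).$$

The right side depends only on the line $Px$. Hence $d$, and with it $1_S=1_{\mathcal P}+d$, is constant on $Px\setminus\{P\}$. Put $B'=S\cap\mu_0$. Then $S\cap\pi$ is the cone $PB'$, possibly without its vertex. Also $|B'|=|B|$, since $d(\mu_0)=0$.

*The vertex and the base.* Let $\nu$ be a hyperplane of $\mu_0$, and let $H$ lie above $\langle P,\nu\rangle$. There are $q^{m-2}$ lines through $P$ in $H$ that are not in $\pi$. So (F1) gives

$$|H\cap S|=1_S(P)+\rho q^{m-2}+q\,|\nu\cap B'|.$$

This number lies in $I_m$. Comparing with (1) modulo $q$ gives $P\in S$, and then (1) gives $|\nu\cap B'|\in I_{m-2}$. So $B'$ is a quasi-polar space of the type of $B$. ∎

## 4. Non-tangent hyperplanes: proof of (b)

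**Lemma 1.** *Let $k\ge3$ be odd and $\delta=\pm q^{(k-1)/2}$. Suppose that every hyperplane of $\mathrm{PG}(k,q)$ meets a set $X$ in $\theta_{k-2}$ or $\theta_{k-2}+\delta$ points. Then either $|X|=\theta_{k-1}+\delta$, or $k=3$, $\delta=-q$ and $|X|=q+1$.*

*Proof.* Write $\theta=\theta_{k-2}$ and $|X|=\theta_{k-1}+e$. Note that $\theta_{k-1}=\theta+\delta^2$ and $\theta\,\theta_k=\theta_{k-1}^2-\delta^2$. Expanding by (2) and (4), we get

$$0=\sum_\mu\bigl(|\mu\cap X|-\theta\bigr)\bigl(|\mu\cap X|-\theta-\delta\bigr)=(e-\delta)\bigl(\theta e-\delta^2(\delta-1)\bigr).$$

If $e\ne\delta$, then $\theta$ divides $\delta-1$, since $\theta$ is coprime to $q$. But $0<|\delta-1|\le q^{(k-1)/2}+1\le\theta$. Both weak inequalities must be equalities, so $k=3$, $\delta=-q$ and $e=-q^2$. ∎

To prove (b), it suffices by (4) to show that $d(\mu)=0$ for every $\mu$. By (2), this holds as soon as $d(\pi)=0$ and no two of the numbers $d(\mu)$ have opposite signs.

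*Hermitian type.* By (F2), the number of tangent hyperplanes above $\mu$ is $1$ or $r+1$, and $r+1<q$. So every $\mu$ is rigid.

*Hyperbolic or elliptic type.* Since $q\ge3$, (F2) gives a non-tangent hyperplane above each $\mu$. Hence $d(\mu)\in\{0,\varepsilon q^{(m-1)/2}\}$ by (5). Lemma 1 gives $d(\pi)=|S|-|\mathcal P|=0$. Indeed, its exceptional case would give $|d(\pi)|=q^2-q>q$, whereas the two elements of $I_3$ differ by $q$.

*Parabolic type.* Write $|\pi\cap\mathcal P|=\theta_{m-2}+\delta$, where $\delta=\pm q^{(m-2)/2}$. Since $\pi\cap\mathcal P$ is a hyperbolic or elliptic quadric, there are two possibilities for $\mu$.

- If $|\mu\cap\mathcal P|=\theta_{m-3}$, the pencil has at least $q-1\ge3$ non-tangent members. By (6), at least two are hyperbolic and at least two are elliptic. So $\mu$ is rigid and $d(\mu)=0$.
- If $|\mu\cap\mathcal P|=\theta_{m-3}+\delta$, the $q+1$ terms in (6) lie in $\{0,\pm\delta\}$ and sum to $q\delta$. So one is $0$ and $q$ are $\delta$. Both values occur above $\mu$, and (5) gives $d(\mu)\in\{0,-\delta\}$.

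Thus the sign condition holds. Moreover, $|\mu\cap S|\in\{\theta_{m-3},\theta_{m-3}+\delta\}$ in both cases, so Lemma 1 applies to $S\cap\pi$ inside $\pi$. Its exceptional case is impossible because $q+1\notin I_4$. Hence $d(\pi)=0$. ∎

## 5. The type: proof of (c)

Suppose that $S$ and $\mathcal P$ are quasi-polar spaces of different types that agree outside $\pi$. Put $\delta=q^{(m-1)/2}$. By symmetry there are two cases.

*Case 1: $S$ is hyperbolic and $\mathcal P$ is elliptic.* Lemma 1 gives $d(\pi)=|S|-|\mathcal P|\ge2\delta$. By the table, this forces $|S\cap\pi|=\theta_{m-2}+\delta$ and $|\mathcal P\cap\pi|=\theta_{m-2}-\delta$. Thus $d(\pi)=2\delta$ and $\sum_x d(x)^2\le2\theta_{m-2}$.

By (5), each $d(\mu)$ is a multiple of $\delta$. So (2) and (4) in $\pi$ give

$$0\le\sum_\mu d(\mu)\bigl(d(\mu)-\delta\bigr)\le4\delta^2\theta_{m-3}+2q^{m-2}\theta_{m-2}-2\delta^2\theta_{m-2}=2q^{m-2}\bigl((3-q)\theta_{m-2}-2\bigr).$$

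Hence $q=2$ and $|S|\ne|\mathcal P|$, contrary to the hypothesis.

*Case 2: $S$ is Hermitian and $\mathcal P$ is not.* Here $q=r^2\ge4$. For the Hermitian type put $g_m=\min I_m-\theta_{m-2}$. Then $g_1=g_2=0$, and (1) gives $g_m=(r-1)q^{m-2}+qg_{m-2}$. So $g_m\ge(r-1)r^{m-3}\delta$.

Suppose first that $(m,q)\ne(3,4)$, so that $g_m\geq2\delta$. Let $L$ be the least number allowed for $S$ minus the greatest number allowed for $\mathcal P$. Then $L\ge g_m-\delta\geq\delta$. For $q\geq4$, each set $I_m$ lies in an interval of length $\delta$, so $d(\pi)\le L+2\delta\le3L$. But $d(\mu)\ge L$ for all $\mu$ by (5), and (2) gives

$$d(\pi)\ge L\,\theta_{m-1}/\theta_{m-2}>qL\ge4L,$$

a contradiction.

In $\mathrm{PG}(3,4)$, every plane meets $S$ in $9$ or $13$ points. By (2), $21|S|\ge85\cdot9$, so $|S\setminus\pi|\ge37-13=24$. By Lemma 1, $|\mathcal P\setminus\pi|$ is at most $25-5$ for the hyperbolic type and at most $17$ for the elliptic type. This is again a contradiction. ∎

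This completes the proof of the Theorem.

## 6. The converse

Theorem 4.7 of [6] asserts that pivoting preserves every quasi-polar space that has a suitable cone section. We prove it with two corrections. The two bases must have the same size: for example, the empty set cannot replace a conic. The parabolic type also needs a further hypothesis, which holds for all parabolic quadrics by (F1).

**Proposition 2.** *Let $T$ be a quasi-polar space in $\mathrm{PG}(m,q)$, $m\ge3$, with $T\cap\pi=PB$. Let $B$ and $B'$ be quasi-polar spaces of the type of $T$ in a hyperplane $\mu_0\not\ni P$ of $\pi$, with $|B|=|B'|$. If the type is parabolic, assume that every line through $P$ outside $\pi$ contains exactly one further point of $T$. Then $(T\setminus\pi)\cup PB'$ is a quasi-polar space of the same type.*

*Proof.* The hyperplane $\pi$ and the hyperplanes missing $P$ keep their intersection sizes. Every other hyperplane $H$ lies above $\langle P,\nu\rangle$ for some hyperplane $\nu$ of $\mu_0$. Put $\kappa=1+\rho q^{m-2}$. It suffices to prove

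$$|H\cap T|=\kappa+q|\nu\cap B|,\tag{7}$$

since the new size is then $\kappa+q|\nu\cap B'|$, which lies in $I_m$ by (1).

For the parabolic type, (7) follows by counting along the lines through $P$.

Otherwise write $I_{m-2}=\{u,v\}$ with $u<v$. We may assume that $1_B$ is not constant on $\mu_0$, since otherwise $B'=B$. By (3), both $u$ and $v$ then occur as $|\nu\cap B|$. The mean of $|H\cap T|$ over the hyperplanes above $\langle P,\nu\rangle$ is

$$\kappa'+q|\nu\cap B|,\qquad\text{where }\kappa'=1+|T\setminus\pi|/q.$$

This mean lies in $[\kappa+qu,\kappa+qv]$. The value $u$ gives $\kappa'\ge\kappa$, and the value $v$ gives $\kappa'\le\kappa$. So each mean is an endpoint of the interval, and every term equals the mean. This is (7). ∎

In particular, every pivot of a polar space is a quasi-polar space, so part (a) is an exact description.

**Example 3.** *For every even $q$, Proposition 2 fails in $\mathrm{PG}(4,q)$ without the parabolic hypothesis, even when all sets have their classical sizes.*

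Use affine coordinates $(x,y,z,w)$ outside $\pi$, and the corresponding homogeneous coordinates on $\pi$. Let

$$A=\{y\ne0,\ w=z^2+xy\}\ \cup\ \{y=0,\ z=w^2+w\},$$

a set of $q^3$ affine points. In $\pi$, take $C\colon x^2=yz$ and $C'\colon z^2=xy$. Both are cones over conics, with vertex $(0:0:0:1)$.

Let $H$ be the hyperplane $\alpha x+\beta y+\gamma z+\lambda w=\eta$. On the slice of $A$ with a fixed value of $y$, its equation reads

$$(\alpha+\lambda y)x+\lambda z^2+\gamma z=\eta+\beta y\quad(y\ne0),\qquad \alpha x+\gamma w^2+(\gamma+\lambda)w=\eta\quad(y=0).$$

If $\alpha=\gamma=\lambda=0$, then $|H\cap A|=q^2$. Otherwise each slice contributes $q$ points, except for at most one slice, which contributes $0$, $q$ or $2q$. The exceptional slice is $y=0$ if $\alpha=0$, and $y=\alpha/\lambda$ if $\alpha\lambda\ne0$. There is none if $\alpha\neq0=\lambda$. This leaves two cases.

- If $\alpha\ne0=\lambda$, then $|H\cap A|=q^2$ and $|H\cap C|\in\{1,q+1,2q+1\}$.
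- Otherwise $|H\cap A|\in q^2+\{0,\pm q\}$. Here $H$ either misses the vertex, or contains both the vertex and the nucleus $(1:0:0:0)$ of the base conic. So $|H\cap C|=q+1$.

Since also $|C|=q^2+q+1$, the set $A\cup C$ is a parabolic quasi-polar space with $\theta_3$ points. But the hyperplane $z=0$ meets $A\cup C'$ in $(q^2+q)+(2q+1)$ points, and this number is not in $I_4$. ∎

So [6, Theorem 4.7] does not hold as stated for arbitrary parabolic quasi-quadrics. I do not know whether the parabolic hypothesis in Proposition 2 can be dropped for odd $q$. That question concerns only non-classical $T$ and does not affect the Theorem.

## References

1. A. Aguglia and V. Siconolfi, *Quasi-Hermitian varieties and their Barlotti–Cofman representation*, arXiv:2603.01738 (2026).
2. E. D. Bolker, *The finite Radon transform*, in: Integral Geometry, Contemp. Math. 63 (1987), 27–50.
3. F. De Clerck, N. Hamilton, C. M. O'Keefe and T. Penttila, *Quasi-quadrics and related structures*, Australas. J. Combin. 22 (2000), 151–166.
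4. S. De Winter and J. Schillewaert, *A note on quasi-Hermitian varieties and singular quasi-quadrics*, Bull. Belg. Math. Soc. Simon Stevin 17 (2010), 911–918.
5. J. W. P. Hirschfeld and J. A. Thas, *General Galois Geometries*, 2nd ed., Springer, London, 2016.
6. J. Schillewaert and G. Van de Voorde, *Quasi-polar spaces*, arXiv:2109.12710 (2021).
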